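\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\slashed{D}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Quantization for the super-Toda system]{Energy Identities and Quantization\\ for the Super-Toda System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sequences of solutions with bounded energy to the $SU(N+1)$ super-Toda system on a closed Riemann surface. We prove energy identities for both the scalar and the spinor fields, with a number of bubbles bounded in terms of $N$ alone. Blow-up can occur only on the sphere, and the blow-up values lie in a finite set depending only on $N$. For $SU(3)$ they are exactly the five values of the classical Toda system. This quantization has no local counterpart: we construct entire solutions of finite energy whose masses fill an arc. They do not extend to the sphere, which disproves a conjecture of Jost, Zhou and Zhu.
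\end{abstract}

\maketitle

\section{Introduction}

Toda systems have a supersymmetric extension, due to Olshanetsky \cite{O}. Jost, Zhou and Zhu \cite{JZZ1} replaced its anticommuting fields by ordinary spinors. They obtained a conformally invariant elliptic system and began its blow-up analysis for the group $SU(3)$. In this paper we carry that analysis to energy identities for all the fields and to the quantization of the blow-up values, in every rank. Quantization turns out to be a global phenomenon. It holds on closed surfaces and fails on a disk.

Let $(M,g)$ be a closed connected Riemann surface with a spin structure, Gaussian curvature $K_g$ and Dirac operator $\D$. Let $A=(a_{ij})$ be the Cartan matrix of $SU(N+1)$, so that $a_{ii}=2$, $a_{ij}=-1$ for $|i-j|=1$, and $a_{ij}=0$ otherwise. The \emph{super-Toda system} for functions $u=(u_1,\dots,u_N)$ and spinors $\psi=(\psi_1,\dots,\psi_N)$ is
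\begin{equation}\label{ST}
\left\{
\begin{array}{rcl}
-\Delta u_i&=&\sum_{j}a_{ij}\rho_j-K_g,\\[2pt]
\D\psi_i&=&-e^{u_i}\psi_i,
\end{array}\right.
\qquad\text{where}\quad \rho_j=e^{2u_j}-\tfrac12e^{u_j}|\psi_j|^2 .
\end{equation}
Solutions are assumed to be smooth. On a domain of $\R^2$ we call \eqref{ST} the \emph{flat system}. We consider sequences of solutions $(u_n,\psi_n)$ with bounded energy,
\begin{equation}\label{energy}
\sum_{i}\int_M \big(e^{2u_{in}}+|\psi_{in}|^4\big)\le\Lambda .
\end{equation}
The \emph{blow-up set} $S$ consists of the points $p$ such that $\max_iu_{in}(y_n)\to+\infty$ for some $y_n\to p$. Along a subsequence, the \emph{blow-up value} $m(p)\in\R^N$ is defined by
\[
m_i(p)=\lim_{r\to0}\lim_{n\to\infty}\int_{B_r(p)}\rho_{in}.
\]

Two special cases are well understood. For $N=1$, \eqref{ST} is the super-Liouville equation of \cite{JWZ}. Its entire solutions of finite energy extend to $\Sp^2$, its blow-up value is $2\pi$, and there is no blow-up in positive genus; see \cite{JWZ,JWZZ,JZZ2}. For $\psi=0$ one has the Toda system. Building on \cite{BM,LS} and on the classification of entire solutions in \cite{JW}, Jost, Lin and Wang \cite{JLW} showed that its blow-up values for $N=2$ belong to
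\begin{equation}\label{five}
\Gamma_2=\{(2\pi,0),\ (0,2\pi),\ (2\pi,4\pi),\ (4\pi,2\pi),\ (4\pi,4\pi)\};
\end{equation}
see also \cite{LWZ}. In higher rank they are described by the Weyl group; see Nie \cite{Nie} and the references there. These results for the Toda system rest on its integrability.

Much less is known when $N\ge2$ and spinors are present. (Solutions of a version with different signs are constructed in \cite{JeW}.) For $N=2$, Jost, Zhou and Zhu proved the energy identity for the spinors \cite[Theorem 1.3]{JZZ1}. From it they deduced the inequalities $\min_im_i(p)\ge0$ and $\max_im_i(p)\ge2\pi$ \cite[Theorem 1.4]{JZZ1}. The energy identity for the scalar fields and the determination of $m(p)$ were left open.

Our first result is the full energy identity. For $J\subset\{1,\dots,N\}$ let $A_J=(a_{ij})_{i,j\in J}$. A \emph{bubbling solution} is a finite energy solution $(u_i,\psi_i)_{i\in J}$, $J\neq\emptyset$, of the flat system with matrix $A_J$, defined on the complement of a finite set in $\R^2$. For $i\notin J$ we put $e^{u_i}=0$ and $\psi_i=0$.

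\begin{thm}\label{T1}
Let $N\geq1$ and let $(u_n,\psi_n)$ satisfy \eqref{ST} and \eqref{energy}. Along a subsequence, $S$ is finite and $(e^{u_{in}},\psi_{in})\to(e^{u_i},\psi_i)$ in $C^\infty_{loc}(M\setminus S)$, where $u_i\equiv-\infty$ is allowed. Moreover, there are bubbling solutions $(u^k,\psi^k)$, $1\le k\le K$, which are limits of rescalings of the sequence, such that for every $i$
\begin{align*}
\lim_{n\to\infty}\int_Me^{2u_{in}}&=\int_Me^{2u_i}+\sum_{k=1}^K\int_{\R^2}e^{2u_i^k},\\
\lim_{n\to\infty}\int_M|\psi_{in}|^4&=\int_M|\psi_i|^4+\sum_{k=1}^K\int_{\R^2}|\psi_i^k|^4 .
\end{align*}
The number $K$ is bounded by a constant that depends only on $N$, and not on $M$ or $\Lambda$.
\end{thm}

The second result is the quantization.

\begin{thm}\label{T2}
In the situation of Theorem \ref{T1} the following hold.
\begin{itemize}
\item[a)] If $M$ has positive genus, then $S=\emptyset$ and $(u_n,\psi_n)$ converges in $C^\infty(M)$ to a solution of \eqref{ST}.
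\item[b)] There is a finite set $\Gamma_N\subset[0,\infty)^N\setminus\{0\}$, depending only on $N$, such that $m(p)\in\Gamma_N$ for all $p\in S$. Its elements satisfy $m\cdot Am=4\pi\sum_im_i$.
\item[c)] For $N=2$ one can take the set \eqref{five}, and each of its five elements occurs on the round sphere.
\end{itemize}
\end{thm}

Now let $N=2$. The \emph{masses} of a finite energy solution on $\R^2$ are $\alpha_i=\int_{\R^2}\rho_i$. By \cite[Theorem 1.2]{JZZ1} they lie on the ellipse
\begin{equation}\label{ellipse}
\alpha_1^2-\alpha_1\alpha_2+\alpha_2^2=2\pi(\alpha_1+\alpha_2).
\end{equation}
Conjecture 3.3 of \cite{JZZ1} asserts that every such solution extends conformally to a smooth solution on $\Sp^2$ and has $\alpha_1=\alpha_2=4\pi$. This would be the usual first step towards Theorem \ref{T2}. However, it is false.

\begin{thm}\label{T3}
Let $N=2$. For all small $s\neq0$ there is a smooth finite energy solution of the flat system on $\R^2$ whose masses depend analytically on $s$ and satisfy
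\[
\alpha_1=4\pi+\frac{8\pi}{225}s^3+O(s^4),\qquad \alpha_2=4\pi-\frac{8\pi}{225}s^3+O(s^4).
\]
None of these solutions extends conformally to a smooth solution on $\Sp^2$. The set $\mathcal A$ of masses of finite energy solutions on $\R^2$ contains a neighborhood of $(4\pi,4\pi)$ in the ellipse \eqref{ellipse}.
\end{thm}

Continua of masses are familiar for non-integrable Liouville systems \cite{CSW}. Here they imply that Theorem \ref{T2} cannot be localized, even under the customary bound on the boundary oscillation.

\begin{thm}\label{T4}
Let $N=2$. Consider all sequences of solutions of the flat system on $\overline B_1$ that have bounded energy, satisfy $\sup_{i,n}\osc_{\partial B_1}u_{in}<\infty$, blow up at $0$, and are locally bounded above away from $0$. The set of their blow-up values at $0$ is exactly $\Gamma_2\cup\mathcal A$. In particular it is uncountable.
\end{thm}

Since the bubbles cannot be classified by their masses, we study the necks between them. In cylindrical coordinates the circle average of the scalar field crosses a neck along a straight line in $\R^N$. The Pohozaev identity fixes its speed, and a bubble acts as a collision with a face of the cone $(-\infty,0]^N$. By Theorem \ref{T3} the outcome of a single collision is not determined. We show that on a closed surface all the velocities are nevertheless determined by the combinatorial type of the bubble tree, and that there are only finitely many types.

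The selection of bubbles and the use of the Pohozaev identity between them follow the methods of \cite{LS,LWZ}. The bound on the number of collisions and the rigidity argument are modeled on the corresponding facts for billiards \cite{BFK,FKM}. We leave two questions open: whether for $N\ge3$ the set $\Gamma_N$ can be reduced to the values of the classical Toda system, and how far the set $\mathcal A$ extends.

\section{Spinors and local properties of the system}

We begin with the matrix $A$. It is symmetric and positive definite, and its off-diagonal entries are nonpositive. Put $\one=(1,\dots,1)$ and $\|x\|^2=x\cdot A^{-1}x$. Then
\begin{equation}\label{norm}
\|\gamma-A\delta\|=\|\gamma\|\quad\Longleftrightarrow\quad 2\gamma\cdot\delta=\delta\cdot A\delta .
\end{equation}
Inequalities between vectors are understood componentwise. We have the maximum principle
\begin{equation}\label{MP}
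\text{if for each $i$ either $x_i\ge0$ or $(Ax)_i\ge0$, then $x\ge0$.}
\end{equation}
Indeed, the negative part $x^-$ satisfies $0\le x^-\cdot Ax\le-x^-\cdot Ax^-$. The same statements hold for every $A_J$.

For background on spinors see \cite{LM}. In an isothermal chart with $g=e^{2\omega}|dz|^2$, the fields $(u_i+\omega,e^{\omega/2}\psi_i)$ solve the flat system. We make this substitution whenever we work in a chart. In the plane a spinor is a pair $(f,\bar h)$ of complex functions, and $\D(f,\bar h)=2(-\partial_z\bar h,\partial_{\bar z}f)$. Thus the spinor equations are
\begin{equation}\label{dirac}
2\partial_{\bar z}f_i=-e^{u_i}\bar h_i,\qquad 2\partial_{\bar z}h_i=e^{u_i}\bar f_i .
\end{equation}
A conformal map $\varphi$ acts by $u_i\mapsto u_i\circ\varphi+\ln|\varphi'|$ and $(f_i,h_i)\mapsto\sqrt{\varphi'}\,(f_i,h_i)\circ\varphi$. This preserves the flat system and the integrals of $e^{2u_i}$, $|\psi_i|^4$ and $\rho_i$.

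The next statement is \cite[Proposition 2.2]{JZZ1} in arbitrary rank.

\begin{prop}\label{hol}
For a solution of the flat system, the function
\[
T=\one\cdot A^{-1}u_{zz}-u_z\cdot A^{-1}u_z+\frac14\sum_i(f_i\partial_zh_i-h_i\partial_zf_i)
\]
is holomorphic.
\end{prop}

\begin{proof}
Put $R_i=e^{u_i}(\partial_z|\psi_i|^2-|\psi_i|^2\partial_zu_i)$. Since $A^{-1}u_{z\bar z}=-\rho/4$, the $\bar z$-derivative of the first two terms is $-\frac14\sum_i(\partial_z\rho_i-2\rho_i\partial_zu_i)=\frac18\sum_iR_i$. From \eqref{dirac} we get $\partial_z|\psi_i|^2=\bar f_i\partial_zf_i+\bar h_i\partial_zh_i$, and then $\partial_{\bar z}(f_i\partial_zh_i-h_i\partial_zf_i)=-\frac12R_i$.
\end{proof}

\begin{lm}\label{reg}
{\rm a)} Let $(u,\psi)$ solve the flat system in $B_1$. If its energy, $\max_i\sup u_i$ and $\int_{B_1}|\nabla u|$ are at most $\Lambda$, then $\nabla u$ and $\psi$ are bounded in $C^k(B_{1/2})$ by a constant $C(N,\Lambda,k)$.

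{\rm b)} A finite energy solution in $B_1\setminus\{0\}$ with bounded $u$ extends smoothly to $B_1$.
\end{lm}

\begin{proof}
a) As $\D\psi_i$ is bounded in $L^4$, the spinors are bounded in $W^{1,4}_{loc}\subset L^\infty_{loc}$. So $\Delta u$ is locally bounded. The difference between $u$ and its mean is bounded in $L^1$, hence in $C^{1,1/2}_{loc}$. Elliptic bootstrapping gives the rest.

b) The spinor equations hold weakly in $B_1$, because $\psi\in L^4$ and the gradients of the standard cut-off functions around $0$ tend to zero in $L^{4/3}$. So $\psi$ and $\Delta u$ are bounded near $0$. Since $u$ is bounded, its equation also holds across $0$, and we bootstrap again.
\end{proof}

On $M$ we shall use two global facts. Integration of \eqref{ST} gives
\begin{equation}\label{GB}
\frac1{2\pi}\int_M\rho_n=\chi(M)A^{-1}\one .
\end{equation}
By \eqref{energy}, $\Delta u_n$ is bounded in $L^1(M)$. The gradient of the Green function is $O(1/\dist)$, so the Green representation formula gives
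\begin{equation}\label{morrey}
\int_{B_r(x)}|\nabla u_n|\le Cr\qquad\text{for all }x,\ r,\ n .
\end{equation}
This estimate is invariant under rescaling. It supplies the gradient hypothesis of Lemma \ref{reg}~a) at every scale.

\section{Asymptotic behavior on cylinders}

In this section we use cylindrical coordinates $z=x_0+e^{t+\ii\theta}$. A solution $(u,\psi)$ becomes a solution $(w,\phi)$ of the flat system in the variables $(t,\theta)$, where $w_i=u_i+t$ and the $\phi_i$ are antiperiodic in $\theta$. We write $Q(s,t)=[s,t]\times\Sp^1$ and denote averages in $\theta$ by a hat. If $(u,\psi)$ is defined on the whole disk $B_{e^t}(x_0)$, then
\begin{equation}\label{slope}
\hat w'(t)=\one-\frac1{2\pi}A\int_{B_{e^t}(x_0)}\rho .
\end{equation}

A compactly supported antiperiodic spinor satisfies $\|\D\phi\|_{L^2}=\|\nabla\phi\|_{L^2}\ge\frac12\|\phi\|_{L^2}$. Apply this to the product of $\phi_i$ with a piecewise linear cut-off function of $t$. If $e^{w_i}\le\frac14$ on $Q(s-1,t+1)$, we obtain
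\begin{equation}\label{spin}
\int_{Q(s,t)}|\phi_i|^2\le16\int_{Q(s-1,s)\cup Q(t,t+1)}|\phi_i|^2 .
\end{equation}

We first describe the ends of a bubbling solution; compare \cite[Theorem 1.2]{JZZ1}.

\begin{lm}\label{end}
Let $(w_i,\phi_i)_{i\in J}$ solve the system with matrix $A_J$ on $Q(0,\infty)$, with finite energy and with $\nabla w$ and $\phi$ bounded. Then for each $i\in J$ there is $\gamma_i<0$ such that $\hat w_i'\to\gamma_i$ and $w_i=\gamma_it+O(1)$ as $t\to\infty$. On $Q(-\infty,0)$ the same holds as $t\to-\infty$, with $\gamma_i>0$.
\end{lm}

\begin{proof}
The conformal map $(t,\theta)\mapsto(-t,-\theta)$ reduces the second case to the first. Finite energy and the gradient bound give $w_i\to-\infty$ uniformly. As $\hat w''$ is integrable, $\hat w'$ has a limit $\gamma\le0$.

By \eqref{spin}, $E_i(s)=\int_{Q(s,\infty)}|\phi_i|^2$ is finite. Letting $t\to\infty$ there, we get $E_i(s)\le\frac{16}{17}E_i(s-1)$ for large $s$. So $E_i$ decays exponentially. If $\gamma_i<0$, then $e^{2w_i}$ decays exponentially too.

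Suppose that $I=\{i\in J:\gamma_i=0\}$ is not empty. The vector $c=A_I^{-1}\one$ is nonzero and, by \eqref{MP}, nonnegative. Hence $y=\sum_{i\in I}c_i\hat w_i$ tends to $-\infty$, while $y'\to0$. Integrating the equation for $y''$ from $t$ to $\infty$ gives, for some $\mu>0$,
\[
y'(t)=\frac1{2\pi}\sum_{i\in I}\int_{Q(t,\infty)}e^{2w_i}+O(e^{-\mu t})\ge-Ce^{-\mu t}.
\]
So $y$ is bounded below, a contradiction. Thus all $\gamma_i$ are negative. Now $\hat w'-\gamma$ decays exponentially, and the last assertion follows.
\end{proof}

For the next two lemmas, let $(u_n,\psi_n)$ solve the flat system on the \emph{whole} disks $B_{e^{b_n}}(x_n)$, with bounded energy. Use cylindrical coordinates centered at $x_n$. Assume that $b_n-a_n\to\infty$ and that
\begin{equation}\label{cyl}
w_{in}\le C,\qquad \|\nabla w_n\|_{C^k}+\|\phi_n\|_{C^k}\le C_k\quad\text{on }Q(a_n,b_n),\text{ for all }k .
\end{equation}
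We call a sequence $t_n$ \emph{quiet} if $t_n-a_n\to\infty$, $b_n-t_n\to\infty$ and $\max_i\hat w_{in}(t_n)\to-\infty$. Its \emph{slope} is $\lim\hat w_n'(t_n)$, which exists along a subsequence.

\begin{lm}\label{quiet}
If $t_n$ is quiet with slope $\gamma$, then $\phi_n(t_n+\cdot,\cdot)\to0$ in $C^\infty_{loc}$, and $\|\gamma\|=\|\one\|$.
\end{lm}

\begin{proof}
After translation by $t_n$ we have $e^{w_{in}}\to0$ locally uniformly. By \eqref{dirac}, any limits of $f_{in}$ and $h_{in}$ are bounded entire functions of $t+\ii\theta$. They are antiperiodic, so they vanish. Any limit of $w_n-\hat w_n(t_n)$ is harmonic on the cylinder and has bounded gradient, so it equals $\gamma t$.

Let $T_n$ be the function of Proposition \ref{hol} for the solution rescaled by $z\mapsto x_n+e^{t_n}z$. Near $|z|=1$ the rescaled spinors tend to zero smoothly, and the derivatives of the scalar fields converge to those of $(\gamma-\one)\ln|z|$. Therefore
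\[
T_n(z)\to\frac{\|\one\|^2-\|\gamma\|^2}{4z^2}\qquad\text{uniformly on }|z|=1 .
\]
Since $T_n$ is holomorphic in the unit disk, $\oint_{|z|=1}zT_n\,dz=0$. This proves the lemma.
\end{proof}

\begin{lm}\label{gap}
Let $s_n$ be quiet with slope $\gamma$. There is $\eta>0$, depending only on $N$, $\gamma$ and the constants in \eqref{cyl}, with the following property. If $t_n\ge s_n$ is quiet and $\sum_i\int_{Q(s_n,t_n)}e^{2w_{in}}\le\eta$, then
\[
\sum_i\int_{Q(s_n,t_n)}\big(e^{2w_{in}}+|\phi_{in}|^4\big)\to0 .
\]
\end{lm}

\begin{proof}
For small $\eta$ and large $n$ we have $e^{w_{in}}\le\frac14$ on $Q(s_n-1,t_n+1)$. Within distance $1$ of $s_n$ and $t_n$ this holds because they are quiet. Elsewhere it follows from the gradient bound and the smallness of $\eta$. By \eqref{spin} and Lemma \ref{quiet}, the integral of $|\phi_{in}|^2$ over $Q(s_n,t_n)$ tends to zero. So do those of $|\phi_{in}|^4$ and $e^{w_{in}}|\phi_{in}|^2$.

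Take any subsequence along which $\delta_i=\lim\frac1{2\pi}\int_{Q(s_n,t_n)}e^{2w_{in}}$ exists for all $i$. Then $t_n$ has slope $\gamma-A\delta$, and $|\hat w_n'-\gamma|\le C\eta+o(1)$ on $[s_n,t_n]$. Choose $\eta$ so small that $|\hat w_{in}'|\ge|\gamma_i|/2$ on this interval whenever $\gamma_i\ne0$. For such $i$,
\[
\int_{Q(s_n,t_n)}e^{2w_{in}}\le C\int_{s_n}^{t_n}e^{2\hat w_{in}}dt\le\frac C{|\gamma_i|}\big(e^{2\hat w_{in}(s_n)}+e^{2\hat w_{in}(t_n)}\big)\to0 .
\]
Hence $\gamma\cdot\delta=0$. Lemma \ref{quiet} and \eqref{norm} now give $\delta\cdot A\delta=0$, that is, $\delta=0$.
\end{proof}

The constant $\eta$ is not uniform in $\gamma$, so it does not bound the number of bubbles on a cylinder. The following algebraic lemma does.

\begin{lm}\label{chain}
Let $\gamma^0,\dots,\gamma^k\in\R^N$ have the same norm. Suppose that $\gamma^j=\gamma^{j-1}-A\delta^j$, where $\delta^j$ is supported in a nonempty set $J_j$ and $\gamma_i^{j-1}>0>\gamma_i^j$ for $i\in J_j$. Then $k\le C_N$.
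\end{lm}

\begin{proof}
We prove the statement for all principal submatrices of $A$, by induction on their size. For the empty matrix $k=0$. Write $A$ for the matrix under consideration, and let the integer $C'$ be a bound for all its proper principal submatrices.

Normalize so that $\|\gamma^j\|=1$. Then each $\gamma^j$ has a coordinate of modulus at least $c=c(A)>0$. By \eqref{MP}, $\delta^j\ge0$. Since $\sum_j\delta^j=A^{-1}(\gamma^0-\gamma^k)$, it follows that
\begin{equation}\label{TV}
\sum_j|\gamma^j-\gamma^{j-1}|\le C(A).
\end{equation}
If an index belongs to none of the $J_j$ in a block of consecutive steps, we can delete that coordinate. By \eqref{norm}, the block then satisfies the hypotheses for a proper submatrix, so it has at most $C'$ steps. Thus in any block of $C'+1$ steps every coordinate takes both signs. Such a block contributes at least $c$ to \eqref{TV}. Hence $k\le(C'+1)(C(A)/c+1)$.
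\end{proof}

\section{Bubbling solutions and the energy identities}\label{sec:tree}

Let $(u_n,\psi_n)$ satisfy \eqref{ST} and \eqref{energy}. We construct its bubble tree in three steps, passing to subsequences without further mention.

\head{Step 1. Concentration points.} Put $U_n=\max_ie^{u_{in}}$. We select convergent sequences $x_n^1,\dots,x_n^k$ with $\lambda_n^j=1/U_n(x_n^j)\to0$ such that
\begin{equation}\label{sel}
\frac{\dist(x_n^j,x_n^l)}{\lambda_n^j}\to\infty\quad(l\ne j),\qquad
\lambda_n^jU_n\le2\ \text{ on }B_{L\lambda_n^j}(x_n^j)
\end{equation}
for each fixed $L$ and large $n$. Suppose that $k$ sequences have been chosen. Let $d_n(x)=\min_j\dist(x,x_n^j)$, with $d_n=1$ if $k=0$. If $\max d_nU_n\to\infty$, let $x_n^{k+1}$ be a maximum point of $d_nU_n$. Then $d_n(x_n^{k+1})/\lambda_n^{k+1}\to\infty$, and $\lambda_n^{k+1}U_n\le2$ within distance $d_n(x_n^{k+1})/2$ of $x_n^{k+1}$. The new point leaves every $B_{L\lambda_n^j}(x_n^j)$, $j\le k$, because $d_nU_n\le2L$ there. So \eqref{sel} is preserved.

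By \eqref{morrey} and Lemma \ref{reg}, each of the disjoint balls $B_{\lambda_n^j}(x_n^j)$ carries energy at least $c(M,N,\Lambda)>0$. Hence the selection stops, and then $d_nU_n\le C$. The limits of the $x_n^j$ form the set $S$. We fix an isothermal chart around each point of $S$.

\head{Step 2. The initial tree.} A \emph{frame} is a sequence $v=(x_n^v,r_n^v)$, where $x_n^v$ is one of the selected sequences and $r_n^v\to0$. Consider the frames $(x_n^j,\lambda_n^j)$, and the frames $(x_n^j,|x_n^j-x_n^l|)$ for distinct sequences with a common limit. We may assume that all ratios of these radii converge in $[0,\infty]$. Attach to $v$ the cluster $\{l:\dist(x_n^l,x_n^v)=O(r_n^v)\}$, and keep one frame for each cluster.

Any two clusters are nested or disjoint, and the maximal ones correspond to the points of $S$. After adding a root $o$, with $r_n^o=1$, we obtain a tree. We write $v^+$ for the parent of $v$; then $r_n^v/r_n^{v^+}\to0$. The leaves are the frames $(x_n^j,\lambda_n^j)$, and for them we put $S_v=\emptyset$. For any other frame let $S_v$ be the set of finite limits of $(x_n^l-x_n^v)/r_n^v$. It has at least two points, and these correspond to the children of $v$.

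Rescale by $y\mapsto x_n^v+r_n^vy$. By Step 1 and Lemma \ref{reg}, the rescaled $u_{in}$ are locally bounded above on $\R^2\setminus S_v$, and their gradients and the spinors are locally bounded in every $C^k$. Hence there is a set $J_v$ of \emph{active} indices for which the rescaled $u_{in}$ converge smoothly, while the others tend to $-\infty$. For $i\notin J_v$ the limits of $f_{in}$ and $h_{in}$ are holomorphic and belong to $L^4(\R^2)$. Their singularities are then removable, and they vanish. So the limit is a bubbling solution if $J_v\neq\emptyset$, and it carries no energy otherwise. For a leaf, $J_v\ne\emptyset$. In the same way the original sequence has a limit on $M\setminus S$, with an active set $J_o$.

\head{Step 3. Bubbles on the necks.} Fix $v\ne o$ and a large constant $L_0$. Put $a_n=\ln(L_0r_n^v)$ and $b_n=\ln(r_n^{v^+}/L_0)$, and use cylindrical coordinates centered at $x_n^v$. On the corresponding annulus $d_n(x)$ is comparable to $|x-x_n^v|$. Therefore \eqref{cyl} holds, by Lemma \ref{reg}.

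The translates by $a_n$ and by $b_n$ converge to ends of the limits at $v$ and $v^+$. On these ends all $e^{w_i}$ tend to zero, by Lemma \ref{end}. Hence we can let $L_n\to\infty$ so slowly that $s_n=a_n+L_n$ and $s_n^*=b_n-L_n$ are quiet, $s_n\le s_n^*$, and the energies on $Q(a_n,s_n)$ and $Q(s_n^*,b_n)$ converge to those of the two ends.

If $\sum_i\int_{Q(s_n,s_n^*)}e^{2w_{in}}\to0$, then by Lemma \ref{gap} the whole energy there tends to zero, and we stop. Otherwise let $\eta$ be the constant of Lemma \ref{gap} for $s_n$. There are $\eta'\in(0,\eta]$ and $t_n\in[s_n,s_n^*]$ with
\[
\sum_i\int_{Q(s_n,t_n)}e^{2w_{in}}=\eta' .
\]
By that lemma no subsequence of $t_n$ is quiet. So $\max_i\hat w_{in}(t_n)$ is bounded, and the gradient bound gives $t_n-s_n\to\infty$ and $s_n^*-t_n\to\infty$. We insert the frame $(x_n^v,e^{t_n})$ as a new vertex on this edge. Its limit is a bubbling solution on $\R^2\setminus\{0\}$.

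Let $L_n'\to\infty$ so slowly that $t_n\pm L_n'$ are quiet, lie in $[s_n,s_n^*]$, and the energy between them converges to that of the new bubble. By Lemma \ref{gap}, the energy on $Q(s_n,t_n-L_n')$ tends to zero. Now repeat the argument with $t_n+L_n'$ in place of $s_n$.

In passing a new bubble the slope changes by $-A\delta$, where $2\pi\delta$ is the integral of $\rho$ for that bubble. This vector is supported in the active set. By Lemmas \ref{end} and \ref{quiet}, the successive slopes satisfy the hypotheses of Lemma \ref{chain}. So the procedure stops after at most $C_N$ insertions.

\medskip

From now on we use the enlarged tree. For $v\ne o$ define the neck
\[
\mathcal N_n^v(L)=\{x: Lr_n^v\le|x-x_n^v|\le r_n^{v^+}/L\}.
\]
By construction,
\begin{equation}\label{noneck}
\lim_{L\to\infty}\limsup_{n\to\infty}\sum_i\int_{\mathcal N_n^v(L)}\big(e^{2u_{in}}+|\psi_{in}|^4\big)=0 .
\end{equation}
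The same then holds for $|\rho_n|$. We put
\[
\sigma^v=\lim_{L\to\infty}\lim_{n\to\infty}\frac1{2\pi}\int_{B_{Lr_n^v}(x_n^v)}\rho_n,\qquad\gamma^v=\one-A\sigma^v,\qquad\sigma^o=\chi(M)A^{-1}\one .
\]
If $v$ is the child of the root at $p\in S$, then $m(p)=2\pi\sigma^v$. By \eqref{slope} and \eqref{noneck},
\begin{equation}\label{straight}
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{\mathcal N_n^v(L)}|\hat w_n'-\gamma^v|=0 .
\end{equation}

\begin{prop}\label{tree}
The tree has the following properties.
\begin{itemize}
\item[i)] $\|\gamma^v\|=\|\one\|$ for $v\neq o$. Equivalently, $\sigma^v\cdot A\sigma^v=2\sum_i\sigma_i^v$.
\item[ii)] If $v\ne o$, then $\gamma_i^v<0$ for $i\in J_v$, and $\gamma_i^v>0$ for $i\in J_{v^+}$.
\item[iii)] For every vertex $v$ and every $i\notin J_v$ we have $\sigma_i^v=\sum_{c^+=v}\sigma_i^c$.
\item[iv)] If $v\ne o$ and $J_v=\emptyset$, then $v$ has at least two children.
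\item[v)] If $v\neq o$, then $\sigma^v\ge0$, and there is an index $i\notin J_{v^+}$ with $\sigma_i^v\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
Every neck contains a quiet sequence. So i) and ii) follow from \eqref{straight} and Lemmas \ref{quiet} and \ref{end}. For $i\notin J_v$ the rescaled $\rho_{in}$ tends to zero locally uniformly away from the punctures. Together with \eqref{noneck}, and with \eqref{GB} in the case of the root, this gives iii). Property iv) holds by construction.

We show that $\sigma^v\ge0$ and $\sigma^v\neq0$ by induction from the leaves. For $i\notin J_v$ we have $\sigma_i^v\ge0$ by iii). For $i\in J_v$ we have $(A\sigma^v)_i>1$ by ii). Hence $\sigma^v\ge0$ by \eqref{MP}. It is nonzero by ii) if $J_v\neq\emptyset$, and by iii) and iv) otherwise.

Finally, i) can be written as $\sum_i\sigma_i^v(1+\gamma_i^v)=0$. So $\gamma_i^v\le-1$ for some $i$. This index is not in $J_{v^+}$ by ii), and $2\sigma_i^v\ge(A\sigma^v)_i\ge2$.
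\end{proof}

\head{Proof of Theorem \ref{T1}:} The complement of the necks $\mathcal N_n^v(L)$ in $M$ has one piece for each vertex. After rescaling, these pieces exhaust $\R^2\setminus S_v$ and $M\setminus S$ as $n\to\infty$ and then $L\to\infty$. Both identities therefore follow from the local smooth convergence and \eqref{noneck}.

It remains to bound the size of the tree. Write $|\sigma|_1=\sum_i\sigma_i$. Assume that $S\neq\emptyset$. Then iii) and v) at the root give an index $i$ with $\sigma_i^o\geq1$. As $A^{-1}\one\ge0$, we conclude that
\begin{equation}\label{sphere}
S\ne\emptyset\quad\Longrightarrow\quad\chi(M)=2 .
\end{equation}
By this and i), there is a constant $B_N$ with $|\sigma^v|_1\le B_N$ for all vertices. By iii) and v), each vertex has at most $B_N$ children.

Let $c$ be a child of $v\ne o$ and put $x=\sigma^v-\sigma^c$. Then $x_i\ge0$ for $i\notin J_v$, and $(Ax)_i=\gamma_i^c-\gamma_i^v>0$ for $i\in J_v$. So $x\ge0$ by \eqref{MP}. If $v$ has a second child, then $|x|_1\ge1$ by iii) and v). Thus a path from a leaf to the root meets at most $B_N$ branching vertices other than $o$. This bounds the size of the initial tree in terms of $N$. At most $C_N$ vertices were inserted on each of its edges, so the enlarged tree is bounded in terms of $N$ as well.
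\qed

\section{Quantization of the blow-up values}

We first examine the tree for $N=2$. In this case Proposition \ref{tree} i) says that every $\sigma^v$, $v\neq o$, lies on the ellipse
\begin{equation}\label{ell2}
\sigma_1^2-\sigma_1\sigma_2+\sigma_2^2=\sigma_1+\sigma_2,\qquad\text{that is,}\qquad\gamma_1^2+\gamma_1\gamma_2+\gamma_2^2=3 .
\end{equation}
On this ellipse $|\sigma|_1\le4$. Call a vertex $v\ne o$ \emph{full} if $J_v=\{1,2\}$. The next lemma does not use property iii) at the root.

\begin{lm}\label{rank2}
Let $N=2$. A full vertex $v$ is a leaf and a child of the root, with $|\sigma^v|_1>3$ and $J_o=\emptyset$. For every other vertex $v\ne o$ we have $2\pi\sigma^v\in\Gamma_2$.
\end{lm}

\begin{proof}
A full vertex has no children, by v). Both components of $\gamma^v$ are negative, so $J_{v^+}=\emptyset$ by ii). Moreover \eqref{ell2} gives $|\sigma^v|_1=2-\gamma_1^v-\gamma_2^v>2+\sqrt3>3$. If $v^+\ne o$, then iii), iv) and v) give $|\sigma^{v^+}|_1>4$, which is impossible.

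The remaining vertices thus have no full descendants. We show by induction from the leaves that $\sigma^v$ is integral for them. Some index is inactive at $v$, say $2$. By iii) and the induction hypothesis, $\sigma_2^v$ is a nonnegative integer. For $\sigma_2=0,1,2$ the solutions of \eqref{ell2} are $\sigma_1\in\{0,1\}$, $\{0,2\}$ and $\{1,2\}$, respectively. For $\sigma_2\ge3$ there are none. Since $\sigma^v\ne0$, the claim follows.
\end{proof}

We also need the radial solutions of the $SU(3)$ Toda system (see \cite{JW}). On the cylinder they are given, for $s\in\R$, by $\phi=0$ and
\begin{equation}\label{toda}
e^{2w_1}=\frac{2(1+e^{2s}\cosh2t)}{(\cosh2t+e^{2s})^2},\qquad
e^{2w_2}=\frac{2(1+e^{-2s}\cosh2t)}{(\cosh2t+e^{-2s})^2}.
\end{equation}
They extend smoothly to $\Sp^2$, and
\begin{equation}\label{prim}
\int_{-\infty}^te^{2w_1}=1+\frac{\sinh2t}{\cosh2t+e^{2s}},\qquad
\int_{-\infty}^te^{2w_2}=1+\frac{\sinh2t}{\cosh2t+e^{-2s}} .
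\end{equation}

\head{Proof of Theorem \ref{T2}:} a) By \eqref{sphere}, $S=\emptyset$. So the $u_{in}$ are bounded above, and $\nabla u_n$ and $\psi_n$ are bounded in every $C^k$. We must exclude $u_{in}\to-\infty$. By \eqref{GB} we have $\int_M\rho_{in}\le0$, so $\psi_{in}\not\equiv0$. Let $\mu>0$ be the least modulus of a nonzero eigenvalue of $\D$. Expansion in eigenspinors gives
\[
\int_Me^{u_{in}}|\psi_{in}|^2=\Big|\int_M\langle\D\psi_{in},\psi_{in}\rangle\Big|\le\frac1\mu\int_M|\D\psi_{in}|^2=\frac1\mu\int_Me^{2u_{in}}|\psi_{in}|^2 .
\]
Hence $\max_Me^{u_{in}}\ge\mu$, which proves a).

\medskip

b) By the proof of Theorem \ref{T1}, for a given $N$ only finitely many rooted trees with labels $(J_v)$ can occur. In view of Proposition \ref{tree} i) and v), it suffices to prove the following.

\head{Claim.} The labeled tree determines all the vectors $\sigma^v$.

\medskip

Consider two blow-up sequences with the same labeled tree, and with vectors $\sigma^v$ and $\tilde\sigma^v$. Put $\delta^v=\tilde\sigma^v-\sigma^v$. Both surfaces are spheres, so $\delta^o=0$.

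For the first sequence, let $H_n^v\in\R^N$ be the value of the rescaled scalar field at a fixed point of $\R^2\setminus S_v$. For the root take the value of $u_n$ at a fixed point of $M\setminus S$. The components of $H_n^v$ with $i\in J_v$ are bounded. Put $\ell_n^v=\ln(r_n^{v^+}/r_n^v)$, so that $\ell_n^v\to\infty$. For fixed large $L$, the values of $\hat w_n$ on the inner and outer circles of $\mathcal N_n^v(L)$ are $H_n^v+O(1)$ and $H_n^{v^+}+O(1)$. Integrating $\hat w_n'$ across the neck and using \eqref{straight}, we obtain
\begin{equation}\label{height}
H_n^{v^+}-H_n^v=\ell_n^v\,(\gamma^v+o(1)).
\end{equation}

Now sum by parts on the tree:
\[
\sum_{v\ne o}\delta^v\cdot(H_n^{v^+}-H_n^v)=\sum_vH_n^v\cdot\Big(\sum_{c^+=v}\delta^c-\delta^v\Big).
\]
By iii), the vector in parentheses on the right is supported in $J_v$. So the right-hand side is bounded. On the other hand, $\|\gamma^v-A\delta^v\|=\|\one\|=\|\gamma^v\|$, and hence $\delta^v\cdot\gamma^v=\frac12\delta^v\cdot A\delta^v$ by \eqref{norm}. By \eqref{height}, the left-hand side equals
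\[
\sum_{v:\ \delta^v\ne0}\ell_n^v\Big(\frac12\delta^v\cdot A\delta^v+o(1)\Big).
\]
Every term of this sum tends to $+\infty$. So the sum is empty, and the claim is proved.

\medskip

c) Let $v$ be a child of the root. By Lemma \ref{rank2} we need only consider the case that $v$ is full. Then $J_o=\emptyset$, so the vectors $\sigma^c$ of the children of the root add up to $\sigma^o=(2,2)$. Since $|\sigma^v|_1>3$, property v) leaves no room for a second child. Thus $\sigma^v=(2,2)$.

For the converse, take $s=n$ in \eqref{toda} and replace $t$ by $t+\tau_n$. By \eqref{prim}, the choices $\tau_n=-n/2$, $n/2$ and $2n$ give the blow-up values $(2\pi,0)$, $(2\pi,4\pi)$ and $(4\pi,4\pi)$ at $z=0$. Interchanging the two indices gives the other two values.
\qed

\medskip

The full vertex in c) has $\gamma^v=-\one$. By Lemmas \ref{end} and \ref{reg} b), its bubble extends smoothly to $\Sp^2$. So the conjecture of \cite{JZZ1} is true for those entire solutions that occur as bubbles on a closed surface.

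\head{Proof of Theorem \ref{T4}:} The oscillation bound and the Green representation formula of the disk give \eqref{morrey} for disks contained in $B_{1/2}$. We can therefore carry out the construction of Section \ref{sec:tree} in $\overline B_{1/4}$. All the selected points tend to $0$, and the root has a single child $v$. Proposition \ref{tree} remains valid, except for iii) at the root. By Lemma \ref{rank2}, either $m(0)=2\pi\sigma^v\in\Gamma_2$, or $v$ is a full leaf. In the second case $m(0)$ is the mass of an entire solution.

Conversely, the radial sequences above realize $\Gamma_2$. Let $(u,\psi)$ be a finite energy solution on $\R^2$, and put
\[
\tilde u(x)=\frac1{2\pi}\int_{\R^2}\ln\frac{1+|y|}{|x-y|}\,A\rho(y)\,dy .
\]
The mean of $|\tilde u|$ over $B_R$ is $O(\ln R)$, and $u_i^+\le e^{2u_i}$. By the mean value property, the harmonic function $u_i-\tilde u_i$ is bounded above by $C\ln(2+|x|)$. So it is constant, and \eqref{morrey} holds for $u$.

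By \cite[Lemma 4.1]{JZZ1}, solutions on $B_1$ with bounded spinor energy and sufficiently small $\int_{B_1} e^{2u_i}$, $i=1,2$, are uniformly bounded above on $B_{1/4}$. Apply this and Lemma \ref{reg} after rescaling $B_{|x|/2}(x)$. We get $|x|(e^{u_i}+|\nabla u_i|)\le C$ for large $|x|$. Hence $(u(nx)+\ln n,\sqrt n\,\psi(nx))$ satisfies the hypotheses of the theorem, and its blow-up value is $(\alpha_1,\alpha_2)$. The last assertion follows from Theorem \ref{T3}.
\qed

\section{Entire solutions with a singularity at infinity}

In this section $N=2$, so that $A^{-1}\one=\one$ and $A^{-1}(1,-1)=\frac13(1,-1)$. We look for solutions on the cylinder of the form
\[
w=w(t),\qquad\phi_1=\sqrt\eps\,e^{\ii\theta/2}Z(t),\qquad\phi_2=0,
\]
where $Z=(F,G)$ is real. Put $\mathcal DZ=(G'+\frac12G,\,-F'+\frac12F)$ and $e^{2w}=(e^{2w_1},e^{2w_2})$. The flat system is then the case $\lambda=1$, $\eps\ge0$ of
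\begin{equation}\label{ode}
A^{-1}w''+e^{2w}=\frac\eps2\big(e^{w_1}|Z|^2,\,0\big),\qquad\mathcal DZ=\lambda e^{w_1}Z .
\end{equation}
We shall bifurcate from the solution \eqref{toda} with $s=0$, which is the round unit sphere. All the metrics $e^{2w_1}(dt^2+d\theta^2)$ in \eqref{toda} have area $4\pi$. So B\"ar's inequality \cite{Ba} predicts that $\lambda$ increases when $s$ leaves $0$. A small spinor will bring it back to $1$.

\head{Proof of Theorem \ref{T3}:} Write $x=\tanh t$, so that $dx=\sech^2t\,dt$. For $\eps=0$ and $\lambda=1$, the system \eqref{ode} has the solution
\[
e^{w_1}=e^{w_2}=\sech t,\qquad Z_0=(F_0,G_0)=\frac{\sech t}{\sqrt2}\,(e^{-t/2},e^{t/2}).
\]
Note that $F_0^2=\frac12(1-x)\sech t$ and $G_0^2=\frac12(1+x)\sech t$.

\head{Step 1. A two-parameter family.} Let $Y$ be the space of continuous functions on $\R$ with finite norm $\sup e^{|t|/2}|y(t)|$. Let $X$ be the space of $C^2$ functions $v$ that are bounded near $-\infty$ and have $v''\in Y$, with norm $|v(-\infty)|+\|v''\|_Y$. For $v\in X$ the derivative $v'$ converges exponentially fast at $\pm\infty$, with $v'(-\infty)=0$. Also $|v(t)|\le C\|v\|_X(1+|t|)$. Expanding the exponential in its power series, we see that $v\mapsto e^v\sech t$ and $v\mapsto e^{2v}\sech^2t$ are analytic maps from a neighborhood of $0$ in $X$ to $Y$.

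The operator $\mathcal D:H^1(\R,\R^2)\to L^2(\R,\R^2)$ is self-adjoint and invertible, with $\mathcal D^2=-\frac{d^2}{dt^2}+\frac14$. So $\mathcal D-\sech t$ is Fredholm of index zero. Its kernel is spanned by $Z_0$, because the Wronskian of two solutions is constant. Write $w_i=\ln\sech t+v_i$. By the implicit function theorem, for small $v_1\in X$ the second equation of \eqref{ode} has a unique solution $(\lambda,Z)\in\R\times H^1$ near $(1,Z_0)$ with
\[
\int_\R e^{w_1}|Z|^2dt=2 .
\]
It depends analytically on $v_1$. If $\partial$ is the derivative with respect to any parameter, then self-adjointness gives
\begin{equation}\label{var}
\partial\ln\lambda=-\frac12\int_\R(\partial w_1)\,e^{w_1}|Z|^2dt .
\end{equation}

Insert this $Z$ into the first equation of \eqref{ode}. The right-hand side is in $Y^2$ because $H^1\subset L^\infty$. We impose $v(-\infty)=(s,-s)$. The linearization of this problem at $v=0$, $\eps=0$ is
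\[
X^2\to\R^2\times Y^2,\qquad v\mapsto\big(v(-\infty),\ A^{-1}v''+2v\sech^2t\big).
\]
It is an isomorphism. Indeed, the preimage of $(c,y)$ is given by the Volterra equation
\[
v(t)=c+\int_{-\infty}^t(t-\tau)A\big(y(\tau)-2v(\tau)\sech^2\tau\big)d\tau .
\]
This has a unique solution that is bounded near $-\infty$, and it grows at most linearly by Gronwall's inequality.

We thus obtain solutions $(w,\lambda,Z)$ of \eqref{ode} that are analytic in $(s,\eps)$ near $(0,0)$. Put $b(s,\eps)=-w'(+\infty)$. By uniqueness, for $\eps=0$ the function $w$ is given by \eqref{toda}. In that case $b=\one$ and $v(+\infty)=(s,-s)$.

\head{Step 2. The variation of $b$.} We have $(|Z|^2)'=F^2-G^2$ and $(FG)'=\lambda e^{w_1}(F^2-G^2)$. Hence
\[
\|w'\|^2+e^{2w_1}+e^{2w_2}-\eps e^{w_1}|Z|^2+\eps\lambda^{-1}FG
\]
is independent of $t$. Letting $t\to\pm\infty$ gives $\|b\|=\|\one\|$. It follows that $\partial_\eps b(s,0)=\beta(s)(1,-1)$ for an analytic function $\beta$.

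At $\eps=0$ the derivatives $\xi=\partial_sw$ and $\zeta=\partial_\eps w$ satisfy, with componentwise products,
\begin{equation}\label{lin}
A^{-1}\xi''+2e^{2w}\xi=0,\qquad A^{-1}\zeta''+2e^{2w}\zeta=\tfrac12\big(e^{w_1}|Z|^2,\,0\big).
\end{equation}
Therefore $(\xi\cdot A^{-1}\zeta'-\zeta\cdot A^{-1}\xi')'=\frac12\xi_1e^{w_1}|Z|^2$. At $+\infty$ we have $\xi\to(1,-1)$ and $\zeta'\to-\beta(s)(1,-1)$, while $\xi'$ decays exponentially and $\zeta$ grows at most linearly. At $-\infty$ there is no contribution. Integrating over $\R$ and using \eqref{var}, we find
\begin{equation}\label{beta}
\beta(s)=\tfrac32\,\partial_s\ln\lambda(s,0).
\end{equation}

\head{Step 3. The expansion of $\lambda$.} At $s=0$, \eqref{toda} gives $\xi_1=P(x):=\frac12(3x^2-1)$. Since $\int_{-1}^1P\,dx=0$, \eqref{var} and \eqref{beta} yield $\partial_s\lambda(0,0)=0$ and $\beta(0)=0$.

Write $\partial_sZ=(p_+F_0,p_-G_0)$ at $(0,0)$. The linearized spinor equation is
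\[
(1\mp x)\frac{dp_\pm}{dx}=p_+-p_-\mp P .
\]
It is solved by $p_\pm=\frac34x^2\pm\frac12x-\frac1{12}$, for which
\[
\partial_s|Z|^2=\big((1-x)p_++(1+x)p_-\big)\sech t=\tfrac13P\sech t .
\]
The linearized normalization $\int_{-1}^1(P+\frac13P)\,dx=0$ holds, so this solution is indeed $\partial_sZ$.

By \eqref{prim}, $\int_\R\xi_1e^{2w_1}dt=0$ for all $s$. Hence \eqref{var} can be written as
\[
\partial_s\ln\lambda(s,0)=-\frac12\int_\R\xi_1e^{w_1}\big(|Z|^2-e^{w_1}\big)dt .
\]
The last factor vanishes at $s=0$. Differentiating there, we get
\[
\partial_s^2\ln\lambda(0,0)=-\frac12\int_{-1}^1P\Big(\frac13P-P\Big)dx=\frac13\int_{-1}^1P^2dx=\frac2{15}.
\]
In particular $\beta(s)=\frac15s+O(s^2)$, by \eqref{beta}.

Next integrate the first component of the second equation in \eqref{lin} at $s=0$. As $\beta(0)=0$, we have $\zeta'(\pm\infty)=0$, and so $\int_{-1}^1\zeta_1\,dx=\frac12$. By \eqref{var}, $\partial_\eps\lambda(0,0)=-\frac14$. Altogether,
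\[
\lambda(s,\eps)=1+\frac{s^2}{15}-\frac\eps4+O(|s|^3+|s\eps|+\eps^2).
\]

\head{Step 4. Conclusion.} The equation $\lambda(s,\eps)=1$ has an analytic solution $\eps(s)=\frac4{15}s^2+O(s^3)$. It is positive for small $s\ne0$. Along this curve we have solutions of the flat system on the cylinder, with
\[
b=\one+\eps\beta(s)(1,-1)+O(\eps^2)=\one+\frac4{75}s^3(1,-1)+O(s^4).
\]
Their energy is finite, since $e^{2w_i}\in Y$ and $Z\in H^1\subset L^4$.

In the plane, $u_i=w_i-t$ is bounded near the origin. So the solutions are smooth on $\R^2$, by Lemma \ref{reg} b). By \eqref{slope}, their masses are
\[
(\alpha_1,\alpha_2)=2\pi A^{-1}(\one+b)=(4\pi,4\pi)+\frac{8\pi}{225}s^3(1,-1)+O(s^4).
\]
At infinity $u_i+2\ln|z|=(1-b_i)\ln|z|+O(1)$, which is unbounded for small $s\neq0$. Hence there is no smooth conformal extension to $\Sp^2$. Finally, $\|b\|=\|\one\|$ is the equation \eqref{ellipse}, and $\alpha_1-4\pi$ changes sign at $s=0$. So the masses of this family, together with that of the round solution, cover a neighborhood of $(4\pi,4\pi)$ in the ellipse.
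\qed

\end{document}
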